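\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On the Geometric Dilation of Knotted Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a simple closed curve in $\R^3$. Its \emph{geometric dilation}, or
\emph{distortion}, $\delta(K)$ is the supremum of the ratio between the distance of
two points along~$K$ and their Euclidean distance.

Denne and Sullivan have shown that every nontrivial tame knot satisfies
$\delta(K)\ge 5\pi/3\approx 5.24$, while numerical experiments produce a trefoil of
dilation less than $7.16$.

We prove that the lower bound is not tight and raise it to $6.5$. This removes almost
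two thirds of the gap; the exact infimum remains open. The proof first confines a
suitable arc of a knot of low dilation to a spherical shell around another point~$x$
of the knot. It then cuts this arc at the halving partner of~$x$ and shows that the two
pieces cannot wind far enough around~$x$.

\vspace{1em}
\noindent{\em Key words:} dilation, distortion, detour, knots, lower bound,
halving pair, essential secant, logarithmic spiral
\end{abstract}

\section{Introduction}

Let $K\subset\R^3$ be a rectifiable simple closed curve. For two of its points, $p$ and
$q$, we write $d_K(p,q)$ for the length of the shorter arc of $K$ between them and $|pq|$
for their Euclidean distance. The \emph{geometric dilation} of $K$ is
\[
  \delta(K):=\sup_{p\ne q}\frac{d_K(p,q)}{|pq|}.
\]
In knot theory this number is called distortion. Gromov~\cite{glp} proved that it is at
least $\pi/2$, with equality only for circles; see also~\cite{ks}. He also asked how it
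depends on the knot type~\cite{gromov}.

There are two sides to this question. For complicated knots, Pardon~\cite{pardon} showed
that the necessary dilation can be arbitrarily large. Further bounds of this kind are due
to Gromov and Guth~\cite{gg} and to Blair et al.~\cite{bctt}. They say nothing new about
simple knots such as the trefoil. Here we are concerned with the other side, the dilation
needed to tie any knot at all,
\[
  \Delta:=\inf\{\,\delta(K)\mid K\text{ is a nontrivial tame knot}\,\}.
\]
Denne and Sullivan~\cite{ds} proved $\Delta\ge 5\pi/3\approx5.236$, and they report a
numerically constructed trefoil of dilation less than $7.16$. To our knowledge, their lower
bound has not been improved since. Our main result, Theorem~\ref{main}, gives
\[
  \Delta\ge 6.5 .
\]
This decides that $5\pi/3$ is not the true value. It does not determine $\Delta$.

The argument of Denne and Sullivan considers a shortest \emph{essential secant} $ab$,
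scaled to length~$1$. They find a point $x$ of the knot such that the arc from $a$ to $b$
has to run around~$x$ and, in the critical case, has to avoid the unit ball centered at~$x$.
The value $5\pi/3$ is the length of an arc of the unit circle whose endpoints are at
distance~$1$.

Dumitrescu, Ebbers-Baumann, Gr\"une, Klein and Rote~\cite{degkr} met a similar situation
for plane networks, where the earlier lower bound $\pi/2$ also came from a circle. They used
halving pairs to show that cycles of low dilation lie in a ring, and then proved that the
resulting rings cannot exist. Our proof has a similar outline. It also contains analogues of two of their
tools: the lower bound on the distance of a halving pair, and the length of a curve that
surrounds a disk and visits a distant point. Their disk packing argument has no counterpart
here. Instead, the obstruction comes from the fact that a circular arc around~$x$ keeps a
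constant distance from~$x$, whereas its distance from $x$ along the knot keeps growing until
the halving partner of~$x$ is reached. A curve of low dilation must spiral outwards, and
so it becomes longer.

In Section~\ref{basic} we collect the known facts on essential secants. They are the only
topological input. We replace the shortest essential secant by one that is extremal for
a combination of arc length and chord length. This lets us apply the bound which we are
proving to all other essential secants at the same time.

Section~\ref{outside} contains length estimates for curves outside a ball. In
Section~\ref{shell} we use them to confine the extremal arc to a shell
(Lemma~\ref{shell-lem}). In Section~\ref{lower} we prove the main result, and we show that
the inequalities used there cannot give more than $6.54$.

\section{Basic Definitions and Properties}\label{basic}

Throughout, $K$ is an oriented, rectifiable, nontrivial tame knot. The subarc from $p$ to $q$
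is $\gamma_{pq}$, the length of a path $\xi$ is $|\xi|$, and $B(o)$ is the \emph{open} unit
ball centered at~$o$.

Two points $x$ and $\hat x$ form a \emph{halving pair} if they cut $K$ into arcs of equal
length. We call $\hat x$ the \emph{halving partner} of~$x$. If a point $y$ travels along $K$
with unit speed, starting from~$x$, then $d_K(x,y)$ grows at rate~$1$ until $y=\hat x$, and
falls at rate~$1$ afterwards. The halving pair inequality $|x\hat x|\ge|K|/(2\delta(K))$
of~\cite{degkr} is the case $y=\hat x$ of
\begin{equation}\label{dil}
  |xy|\ge d_K(x,y)/\delta(K).
\end{equation}

Essential secants go back to Kuperberg~\cite{kup}. We use the version of Denne, Diao and
Sullivan~\cite{dds}. Let $\sigma$ be an arc from $p$ to $q$ whose interior misses~$K$. It is
\emph{essential for} $\gamma_{pq}$ if the loop $\gamma_{pq}\cup\sigma$ bounds no disk,
singular or not, whose interior misses~$K$. The arc $\gamma_{pq}$ is \emph{essential} if there
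are arbitrarily small perturbations $\sigma$ of the segment $pq$, with fixed endpoints, that
are essential for it. The secant $pq$ is \emph{essential} if both $\gamma_{pq}$ and
$\gamma_{qp}$ are. An essential arc is \emph{borderline} if there are inessential arcs with
endpoints arbitrarily close to its own. We need only the following properties; the third one
is~\cite[Theorem~7.1]{dds}.

\begin{thm}\label{known}{\rm (Denne, Diao and Sullivan~\cite{dds}; Denne and Sullivan~\cite{ds})}
Let $K$ be a nontrivial tame knot.
\begin{itemize}
\item[\rm(i)] Among all pairs $(p,q)$ of distinct points of $K$, those for which
  $\gamma_{pq}$ is essential form a closed set.
\item[\rm(ii)] All sufficiently short subarcs are inessential, and $K$ has an essential secant.
\item[\rm(iii)] If $\gamma_{pq}$ is borderline, then the interior of the segment $pq$ contains a
  point $x\in K$ such that the secants $px$ and $xq$ are both essential.
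\end{itemize}
\end{thm}

In particular, the essential secants form a nonempty compact set. From now on let
\[
  \delta_0:=13/2 .
\]

\begin{lem}\label{normal}
If $\delta(K)\le\delta_0$, then $K$ can be scaled so that every essential secant $pq$ satisfies
\begin{equation}\label{parabola}
  d_K(p,q)+|pq|^2\ge\delta_0+1,
\end{equation}
with equality for at least one of them. After this scaling, every essential secant has length
at least~$1$.
\end{lem}
\begin{pf}
For each essential secant there is exactly one $s>0$ with
$s\,d_K(p,q)+s^2|pq|^2=\delta_0+1$, and it depends continuously on the secant. Scale $K$ by the
largest of these numbers. Then~\eqref{parabola} holds, with equality for some secant. Together
with~\eqref{dil} it gives $\delta_0|pq|+|pq|^2\ge\delta_0+1$, hence $|pq|\ge1$.
\end{pf}

We call a knot \emph{normalized} if $\delta(K)\le\delta_0$ and it is scaled in this way. An
essential secant with equality in~\eqref{parabola} is \emph{tight}. Our goal is to show that
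there are no normalized knots.

The next observation is taken from the proof of Denne and Sullivan~\cite{ds}. It says that a
secant can only cease to be essential when it is long.

\begin{lem}\label{transition}
Let $K$ be normalized and let $op$ be an essential secant. Let $\xi$ be a subarc of $K$ that
starts at~$p$, in either direction, and contains a point $y$ which is not joined to~$o$ by an
essential secant. Then there is a point $z$ on $\xi$, before~$y$, such that $|oz|\ge2$ and the
segment $oz$ contains a point $o'\in K$ for which $oo'$ and $o'z$ are essential.

In particular, if $\xi$ enters $B(o)$, it passes through such a point $z$ before it does so for
the first time.
\end{lem}
\begin{pf}
The points joined to $o$ by an essential secant form a compact set disjoint from~$B(o)$. Let $z$
be the last point of this set on $\xi$ before~$y$. Then one of $\gamma_{oz}$ and $\gamma_{zo}$ is
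borderline. Theorem~\ref{known}(iii) provides~$o'$, and $|oz|=|oo'|+|o'z|\ge2$.

For the last statement, let $y_1$ be the point where $\xi$ first enters $B(o)$. Choose
$y\in B(o)$ on~$\xi$ at arc length less than~$1$ after~$y_1$. All points between $y_1$ and $y$ are
at distance less than~$2$ from~$o$, so $z$ precedes~$y_1$.
\end{pf}

\section{Curves Outside a Ball}\label{outside}

Let $\xi$ be a path with unit speed that misses a point~$o$, and let $\rho$ be its distance
from~$o$. The \emph{angular length} $\Theta_o(\xi)$ is the length of the central projection of
$\xi$ to the unit sphere around~$o$. It is at least the angle under which the endpoints of $\xi$
are seen from~$o$.

Let $\dot\theta\ge0$ be the speed of the projection. The radial and the angular part of the
velocity are orthogonal, so almost everywhere
\begin{equation}\label{pyth}
  \dot\rho^2+\rho^2\dot\theta^2=1 .
\end{equation}
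By the Cauchy--Schwarz inequality, every $r$ with $0<r\le\min\rho$ satisfies
\begin{equation}\label{calib}
  |\xi|\ \ge\ r\,\Theta_o(\xi)+\int_\xi\sqrt{1-r^2/\rho^2}\;|\dot\rho| .
\end{equation}
For $\rho\ge1$ we put
\[
  \varphi(\rho):=\int_1^\rho\sqrt{1-s^{-2}}\dd s=\sqrt{\rho^2-1}-\arccos\frac1\rho .
\]
This function is increasing and convex, and $\varphi(1)=0$. Estimates of the following kind are
standard, see for example~\cite{dds}. We include the short proof.

\begin{lem}\label{ball}
Let $\xi$ be a path from $p$ to $q$ that avoids $B(o)$.
\begin{itemize}
\item[\rm(i)] We have $|\xi|\ge\Theta_o(\xi)+\bigl|\varphi(|op|)-\varphi(|oq|)\bigr|$.
\item[\rm(ii)] If $\Theta_o(\xi)\ge\pi$, then $|\xi|\ge\Theta_o(\xi)+\varphi(|op|)+\varphi(|oq|)$.
\end{itemize}
\end{lem}
\begin{pf}
Statement~(i) follows from~\eqref{calib} with $r=1$. For~(ii) take $r=\min\rho\ge1$. Since $\rho$
passes from $|op|$ to $r$ and on to $|oq|$, we get
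\[
  |\xi|\ge r\,\Theta_o(\xi)+r\varphi(|op|/r)+r\varphi(|oq|/r).
\]
The derivative of the right side with respect to $r$ is
$\Theta_o(\xi)-\arccos(r/|op|)-\arccos(r/|oq|)$, which is nonnegative. So we may replace $r$
by~$1$.
\end{pf}

The next bound is a one-sided form of the estimate for the cap-shaped curve
in~\cite[Lemma~3]{degkr}, whose idea is traced there to Kubota.

\begin{cor}\label{cap}
Suppose that a closed curve avoids $B(o)$, contains two points in opposite directions from~$o$,
and contains a point $z$ with $|oz|\ge2$. Then its length is at least
\[
  \Lambda:=2\pi+2\varphi(2)=\frac{4\pi}3+2\sqrt3>7.65 .
\]
\end{cor}
\begin{pf}
The angular length is at least $2\pi$. Apply Lemma~\ref{ball}(ii) with $p=q=z$.
\end{pf}

We will have to close up arcs by segments that may cut the ball. Suppose that a segment with
endpoints outside $B(o)$ meets $B(o)$ in a chord of length~$c$. We \emph{reroute} it by replacing
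this chord with a shortest arc on the sphere. The length increases by
\[
  e(c):=2\arcsin(c/2)-c .
\]
The function $e$ is increasing and convex on $[0,2]$, with $e(1)<0.048$ and $e(2)<1.142$. For
$1\le g\le2$ this gives $e(g)\le0.048+1.1(g-1)\le0.06+g(g-1)$. Therefore
\begin{equation}\label{excess}
  e(\min\{g,2\})\le 0.06+g(g-1)\qquad\text{for all }g\ge1 .
\end{equation}

\section{A Shell Result for Tight Secants}\label{shell}

Let $K$ be normalized and let $ab$ be a tight secant. We name its endpoints so that
$\gamma:=\gamma_{ab}$ has length $d_K(a,b)$, and we write
\[
  g:=|ab|\ge1,\qquad \ell:=|\gamma|=7.5-g^2,\qquad E:=e(\min\{g,2\}).
\]
Rerouting the segment $ab$ around a unit ball costs at most~$E$. By~\eqref{excess},
\begin{equation}\label{budget}
  \ell+g\le7.5\qquad\text{and}\qquad \ell+g+E\le7.56<\Lambda .
\end{equation}

As in~\cite{ds}, we obtain a center for $\gamma$ from a borderline subarc. Let $b'$ be the first
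point of $\gamma$ for which $\gamma_{ab'}$ is essential. It exists by Theorem~\ref{known}(i)
and~(ii), and $\gamma_{ab'}$ is borderline. Hence the interior of the segment $ab'$ contains a
point $x\in K$ such that $xa$ and $xb'$ are essential. We keep this notation until the end of
Section~\ref{lower}.

\begin{lem}\label{shell-lem}
Every point $y$ of $\gamma$ satisfies $1\le|xy|<2$, and the secant $xy$ is essential.
\end{lem}
\begin{pf}
We show in three steps that leaving the shell would contradict~\eqref{budget}. The second step is
the delicate one, and it uses a second ball.

\begin{claim}\label{c1}
The arc $\gamma_{ab'}$ avoids $B(x)$.
\end{claim}
\begin{pf}
Otherwise let $y_1$ be the point where it first enters $B(x)$, and $y_2$ the point where it last
leaves. Both $\gamma_{ay_1}$ and $\gamma_{y_2b'}$ avoid $B(x)$. By Lemma~\ref{transition}, applied
from $a$ and from~$b'$, each of them reaches distance~$2$ from~$x$.

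We use~\eqref{calib} with $r=2/\pi$. Let
\[
  J:=\int_1^2\sqrt{1-r^2/s^2}\dd s .
\]
The integrand is concave, so the trapezoidal rule gives
$J\ge(0.771+2\cdot0.905+0.947)/4>0.88$. Along $\gamma_{ay_1}$ the distance from $x$ starts at
$|xa|$, reaches at least~$2$, and ends at~$1$. As the integrand is at most~$1$, we get
\[
  |\gamma_{ay_1}|\ge r\,\Theta_x(\gamma_{ay_1})+2J-(|xa|-1).
\]
The same holds for $\gamma_{y_2b'}$ with $b'$ in place of~$a$. The middle part has length at least
$|y_1y_2|\ge r\,\angle y_1xy_2$. The three angles add up to at least~$\pi$, and $|xa|+|xb'|=|ab'|$.
Thus
\[
  \ell+g\ge|\gamma_{ab'}|+|b'a|\ge r\pi+4J+2>7.52,
\]
which contradicts~\eqref{budget}.
\end{pf}

\begin{claim}\label{c2}
The whole arc $\gamma$ avoids $B(x)$.
\end{claim}
\begin{pf}
Otherwise $\gamma_{b'b}$ enters $B(x)$. Lemma~\ref{transition} gives a point $z$ on $\gamma_{b'b}$
with $R:=|xz|\ge2$, and a point $x'\in K$ on the segment $xz$ such that $xx'$ and $x'z$ are
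essential. In view of Claim~\ref{c1}, the arc $\gamma_{az}$ avoids $B(x)$. Put
\[
  t:=|xx'|\ge1,\qquad \beta:=\angle axz ,
\]
and note that $|x'z|=R-t\ge1$.

\smallskip\noindent\emph{Case 1: $\beta\le\pi/2$.}
Take $x$ as the origin and let $n:=2a/|a|+z/|z|$. Both $\langle n,a\rangle$ and
$\langle n,z\rangle$ are at least $2+\cos\beta$, and
$(2+\cos\beta)^2\ge\frac45(5+4\cos\beta)=\frac45|n|^2$. So the segment $za$ stays at distance at
least $2/\sqrt5$ from~$x$, and it meets $B(x)$ in a chord of length less than~$1$, if at all. We
close $\gamma_{az}$ by the rerouted segment and apply Corollary~\ref{cap}. This yields
\[
  \ell+g\ge|\gamma_{az}|+|za|\ge\Lambda-e(1)>7.6,
\]
contrary to~\eqref{budget}.

\smallskip\noindent\emph{Case 2: $\beta>\pi/2$.}
The arc $\gamma_{az}$ passes through $b'$, which is opposite to $a$ as seen from~$x$. Its angular
length is therefore at least $\pi+(\pi-\beta)$, and Lemma~\ref{ball}(ii) gives
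\begin{equation}\label{first}
  |\gamma_{az}|\ge2\pi-\beta+\varphi(R).
\end{equation}
We will show that
\begin{equation}\label{second}
  |\gamma_{zb}|+g+E\ge\beta+\varphi(2)-\varphi(R-t).
\end{equation}
This suffices. Indeed, $\varphi(R)-\varphi(R-t)\ge\varphi(R)-\varphi(R-1)\ge\varphi(2)$ by
convexity, so the sum of~\eqref{first} and~\eqref{second} gives $\ell+g+E\ge\Lambda$.

To prove~\eqref{second} we look at the curve from~$x'$. Let $h:=|x'a|$ and $\eta:=\angle xax'$.
As $\beta$ is obtuse, $h^2\ge|xa|^2+t^2\ge2$. By the exterior angle theorem,
$\angle zx'a=\beta+\eta$.

Suppose first that $\gamma_{zb}$ avoids $B(x')$. We append the segment $ba$, rerouted around
$B(x')$, and obtain from Lemma~\ref{ball}(i)
\[
  |\gamma_{zb}|+g+E\ge\beta+\eta+\varphi(h)-\varphi(R-t).
\]
It remains to check $\eta+\varphi(h)\ge\varphi(2)$, which is clear for $h\ge2$. Let $h<2$. From
$1\le|xa|\le|xa|^2\le h^2-1$ we get
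\[
  \cos\eta=\frac{|xa|^2+h^2-t^2}{2h|xa|}\le\frac{|xa|^2+h^2-1}{2h|xa|}\le\frac h2 .
\]
Since $s^2-(4-s^2)(s^2-1)=(s^2-2)^2\ge0$, it follows that
\[
  \eta\ge\arccos\frac h2=\int_h^2\frac{\dd s}{\sqrt{4-s^2}}
  \ge\int_h^2\sqrt{1-s^{-2}}\dd s=\varphi(2)-\varphi(h).
\]

Now suppose that $\gamma_{zb}$ enters $B(x')$. The secant $x'z$ is essential, so by
Lemma~\ref{transition} the arc first passes through a point $w$ with $|x'w|\ge2$. Let
$\theta_1:=\angle zx'w$ and $\theta_2:=\angle wx'a$. Lemma~\ref{ball}(i) gives
$|\gamma_{zw}|\ge\theta_1+\varphi(2)-\varphi(R-t)$. Moreover,
\[
  |\gamma_{wb}|+g\ge|wa|\ge2\sqrt{h\,|x'w|}\,\sin\frac{\theta_2}2
  \ge\frac2\pi\sqrt{2\sqrt2}\;\theta_2\ge\theta_2 .
\]
As $\theta_1+\theta_2\ge\beta$, inequality~\eqref{second} holds again.
\end{pf}

\begin{claim}\label{c3}
No point of $\gamma$ is at distance $2$ or more from $x$.
\end{claim}
\begin{pf}
Close $\gamma$ by the segment $ba$, rerouted around $B(x)$. The resulting curve avoids $B(x)$ by
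Claim~\ref{c2}, contains $a$ and~$b'$, and has length at most $\ell+g+E<\Lambda$. The claim follows
from Corollary~\ref{cap}.
\end{pf}

Finally, $xa$ is essential. By Claim~\ref{c3} and Lemma~\ref{transition}, so is $xy$ for every
$y\in\gamma$. This completes the proof of Lemma~\ref{shell-lem}.
\end{pf}

\section{Improved Lower Bound on the Dilation of Knots}\label{lower}

By Lemma~\ref{shell-lem}, both~\eqref{dil} and~\eqref{parabola} apply to every pair $(x,y)$ with
$y\in\gamma$. With $\rho=|xy|$ and $\sigma=d_K(x,y)$ they read
\begin{equation}\label{profile}
  \rho\ge\sigma/\delta_0\qquad\text{and}\qquad\rho^2\ge\delta_0+1-\sigma .
\end{equation}
The first inequality pushes $\gamma$ away from $x$ when $\sigma>\delta_0$, and the second does so
when $\sigma<\delta_0$. We use them to limit the angular length of the pieces of $\gamma$ on which
$\sigma$ is monotone. Let
\[
  S:=\sqrt{\delta_0^2-1},\qquad q(\rho):=\int_1^\rho\max\{1.555-s,\,0\}\dd s ,
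\]
and for $\tau\in\{\frac32,\frac54\}$ let
\[
  \lambda_\tau:=\frac S{\tau\delta_0},\qquad
  H_\tau:=S\Bigl(\ln\tau-1+\frac1\tau\Bigr)+0.008 .
\]
The function $q$ is concave. The numerical facts needed below are collected in
Appendix~\ref{numbers}.

\begin{lem}\label{leg}
Let $\xi$ be a subarc of $\gamma$, possibly a single point, traversed from an endpoint $p$ so that
$d_K(x,\cdot)$ increases. Then for $\tau\in\{\frac32,\frac54\}$,
\[
  \Theta_x(\xi)\le\lambda_\tau|\xi|+H_\tau+q(|xp|).
\]
\end{lem}
\begin{pf}
We write $\lambda=\lambda_\tau$, $\kappa=1/S$ and $\nu=\delta_0/S$. Then $\nu^2=1+\kappa^2$ and
$\nu\delta_0=S+\kappa$. The value $\sigma=d_K(x,\cdot)$ is an arc-length parameter for~$\xi$; let
$[u,T]$ be its range. Put
\[
  \rho_0:=|xp|,\qquad r:=\min_\xi\rho\in[1,2),\qquad t:=\max\{r,\,T/\delta_0\}.
\]
By~\eqref{pyth} and the Cauchy--Schwarz inequality, $\rho\dot\theta+\kappa|\dot\rho|\le\nu$. The
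distance $\rho$ starts at~$\rho_0$, attains~$r$, and by~\eqref{profile} ends at a value at least~$t$.
Dividing by $\rho$ and integrating, we find
\begin{equation}\label{legsum}
  \Theta_x(\xi)-\lambda|\xi|\le\int_u^T\Bigl(\frac\nu\rho-\lambda\Bigr)\dd\sigma
  -\kappa\ln\rho_0-\kappa\ln t+2\kappa\ln r .
\end{equation}
We split the integral at $\sigma=\delta_0$; either part may be empty.

For $\sigma\le\delta_0$ we substitute $\sigma=\delta_0+1-s^2$. The second inequality
in~\eqref{profile} gives $\rho\ge s$, and at the starting point it shows that only values
$s\le\rho_0$ occur. Hence this part of the integral, together with the term $-\kappa\ln\rho_0$, is
at most
\[
  \int_1^{\rho_0}\Bigl(2\max\{\nu-\lambda s,0\}-\frac\kappa s\Bigr)\dd s\le q(\rho_0),
\]
where the last step is~\eqref{A1}.

For $\sigma\ge\delta_0$ we have $\rho\ge\max\{r,\sigma/\delta_0\}$ and $\sigma\le\delta_0t$. So the
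remaining terms of~\eqref{legsum} add up to at most
\[
  F:=\int_{\delta_0}^{\delta_0t}
  \max\Bigl\{\frac\nu{\max\{r,\sigma/\delta_0\}}-\lambda,\ 0\Bigr\}\dd\sigma
  -\kappa\ln t+2\kappa\ln r .
\]
If $r\ge\nu/\lambda$, the integral vanishes and $F\le\kappa\ln2<H_\tau$. Otherwise let
$t_1:=\min\{t,\nu/\lambda\}\ge r$. We evaluate the integral and use $\ln t\ge\ln t_1$ to get
\[
  F\le S\Bigl(\ln t_1-\frac{t_1-1}\tau\Bigr)
  +\Bigl((S+\kappa)\bigl(1-\tfrac1r\bigr)-(S-\kappa)\ln r\Bigr).
\]
The first summand is largest for $t_1=\tau$, where it equals $H_\tau-0.008$. The second is largest
for $r=(S+\kappa)/(S-\kappa)$, where it equals
\[
  2\kappa-(S-\kappa)\ln\Bigl(1+\frac{2\kappa}{S-\kappa}\Bigr)\le\frac{2\kappa^2}{S-\kappa}<0.008 .
\]
Thus $F\le H_\tau$ in both cases.
\end{pf}

\begin{thm}\label{main}
Every nontrivial tame knot $K$ satisfies $\delta(K)>6.5$. In particular, $\Delta\ge6.5$.
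\end{thm}
\begin{pf}
Suppose that $\delta(K)\le\delta_0$. Then $K$ is rectifiable, and we may assume that it is
normalized. Let $a$, $b$, $b'$, $x$ and $\gamma$ be as in Section~\ref{shell}. We will show that
$\gamma$ and the segment $ba$ together cannot make a full turn around~$x$.

Let $\omega:=\angle axb$. Because $\gamma$ passes through $b'$, which is opposite to~$a$, we have
$\Theta_x(\gamma)\ge2\pi-\omega$. Let $r:=(|xa|+|xb|)/2\ge1$. The law of cosines can be written as
\[
  g^2=(|xa|+|xb|)^2\sin^2\frac\omega2+(|xa|-|xb|)^2\cos^2\frac\omega2 .
\]
Hence $\omega\le2\alpha$, where $\alpha:=\arcsin\bigl(g/(2r)\bigr)$. Note that $g\le2r$ by the
triangle inequality.

The point $x$ does not lie on $\gamma$. If its halving partner $\hat x$ does, we cut $\gamma$
at~$\hat x$. If not, $d_K(x,\cdot)$ is monotone on~$\gamma$, and we cut at the endpoint where it is
largest. In either case we get two pieces, one starting at $a$ and one at~$b$, to which
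Lemma~\ref{leg} applies. We add the two bounds, and use $\ell=7.5-g^2$ and the concavity of~$q$.
For both values of $\tau$ this results in
\begin{equation}\label{final}
  \pi\le\frac{\Theta_x(\gamma)+\omega}2\le G_\tau:=\frac{\lambda_\tau}2\,(7.5-g^2)+H_\tau+q(r)+\alpha .
\end{equation}
It remains to find a value of $\tau$ for which $G_\tau<\pi$. The critical quantity is
\[
  G^*:=3.25\,\lambda_{3/2}+H_{3/2}+\frac\pi6=S\ln\frac32+\frac\pi6+0.008<3.136 .
\]

\smallskip\noindent\emph{Case 1: $\alpha\le\pi/6$.}
Here $1\le g\le r$, and we take $\tau=3/2$. In this range, for fixed~$r$,
\[
  \frac{\partial G_\tau}{\partial g}=-\lambda_\tau g+\frac1{\sqrt{4r^2-g^2}}
  \le-\lambda_\tau+\frac1{\sqrt3}<0 .
\]
So we may replace $g$ by~$1$. By~\eqref{A2}, the function $q(r)+\arcsin\bigl(1/(2r)\bigr)$ is
nonincreasing for $r\ge1$, so it is at most $\pi/6$. Therefore $G_{3/2}\le G^*<\pi$.

\smallskip\noindent\emph{Case 2: $\alpha\ge\pi/6$.}
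Now $g^2=4r^2\sin^2\alpha\ge4\sin^2\alpha+2(r-1)$, while $q(r)\le0.555(r-1)\le\lambda_\tau(r-1)$.
This implies
\[
  G_\tau\le f_\tau(\alpha):=3.75\,\lambda_\tau+H_\tau+\alpha-2\lambda_\tau\sin^2\alpha .
\]
On $[\pi/6,\pi/3]$ we have $f_{3/2}'\le1-\sqrt3\,\lambda_{3/2}<0$, so
$f_{3/2}(\alpha)\le f_{3/2}(\pi/6)=G^*<\pi$. On $[\pi/3,\pi/2]$ the function $f_{5/4}$ is convex,
and its values at the endpoints are less than $2.99$ and $3.12$.

In every case~\eqref{final} fails. This contradiction proves the theorem.
\end{pf}

{\bf Tightness of the estimate.}
Little is lost in the last step. Let
\[
  \delta^*:=\sqrt{1+\Bigl(\frac{5\pi}{6\ln(3/2)}\Bigr)^2}\approx6.534 .
\]
Consider the planar logarithmic spiral around $x$ with $\rho=\sigma/\delta^*$, where the arc
length $\sigma$ runs from $\delta^*$ to $3\delta^*/2$. Its angular length is
$\sqrt{(\delta^*)^2-1}\,\ln(3/2)=5\pi/6$. Join it to its mirror image at the outer endpoint, which
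plays the role of~$\hat x$. We obtain an arc of length $\delta^*$ that runs around~$x$ and has its
endpoints at distance~$1$. With $\delta^*$ in place of $\delta_0$, this arc
satisfies~\eqref{profile}, and it gives equality in~\eqref{parabola}. So these conditions alone
cannot prove a bound beyond~$\delta^*$. We do not claim that this arc is part of a knot of
dilation~$\delta^*$.

\section{Conclusion and Open Questions}

By Theorem~\ref{main}, a tame closed curve of dilation at most $6.5$ is unknotted. The lower bound
on $\Delta$ is now within ten percent of the numerical upper bound $7.16$, but the exact value is
still unknown.

Our final estimate looks at the arc $\gamma$ from a single point of the knot. The points of $K$
near $x$ impose conditions like~\eqref{profile} as well, and we expect that they are incompatible
with the planar spiral above. Can this be turned into a bound close to~$7$? Such an argument would
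have to control how far $\gamma$ leaves a plane.

It would also be interesting to know whether $\Delta$ is approached by trefoils, and whether our
method gives larger bounds for other simple knot types.

\appendix

\section{Numerical Estimates for Section~\ref{lower}}\label{numbers}

We have $S^2=41.25$. Rounded to five decimals, the constants are
\[
\begin{array}{lll}
  S=6.42262, & \kappa=0.15570, & \nu=1.01205,\\[2pt]
  \lambda_{3/2}=0.65873, & H_{3/2}=0.47127, & \ln(3/2)=0.40547,\\[2pt]
  \lambda_{5/4}=0.79048, & H_{5/4}=0.15664, & \ln(5/4)=0.22314 .
\end{array}
\]
In particular, $\kappa\ln2<0.11$, $2\kappa^2/(S-\kappa)<0.0078$ and $\lambda_\tau>0.65>1/\sqrt3$.
The three values used in the proof of Theorem~\ref{main} are
\begin{align*}
  G^*&=S\ln(3/2)+\pi/6+0.008=3.1357\ldots,\\
  f_{5/4}(\pi/3)&=2.25\,\lambda_{5/4}+H_{5/4}+\pi/3=2.982\ldots,\\
  f_{5/4}(\pi/2)&=1.75\,\lambda_{5/4}+H_{5/4}+\pi/2=3.110\ldots.
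\end{align*}

In the proof of Lemma~\ref{leg} we needed, for $s\ge1$ and both values of~$\tau$,
\begin{equation}\label{A1}
  2\max\{\nu-\lambda_\tau s,\,0\}-\frac\kappa s\le\max\{1.555-s,\,0\}.
\end{equation}
If $\nu\le\lambda_\tau s$, the left side is negative. Otherwise we use $1/s\ge2-s$ and
$\lambda_\tau\ge\lambda_{3/2}$ to bound it by
\[
  (2\nu-2\lambda_{3/2}-\kappa)-(2\lambda_{3/2}-\kappa)(s-1)\le0.551-1.16\,(s-1)\le1.555-s .
\]

In the proof of Theorem~\ref{main} we needed, for $r\ge1$,
\begin{equation}\label{A2}
  -\frac{\mathrm d}{\mathrm dr}\arcsin\frac1{2r}=\frac1{r\sqrt{4r^2-1}}\ge\max\{1.555-r,\,0\}=q'(r).
\end{equation}
The function in the middle is the product of the log-convex functions $r^{-1}$, $(2r-1)^{-1/2}$
and $(2r+1)^{-1/2}$. It is therefore convex and lies above its tangent at $r=1.1$. This tangent has
the value $0.559\ldots$ at $r=1$ and the slope $-0.953\ldots$, which proves~\eqref{A2}.

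\end{document}
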